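\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ddd}{{\rm d}}
\newcommand{\www}{\widetilde}
\newcommand{\paa}{\partial}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{notations}[lemma]{Notations}

\numberwithin{equation}{section}

\begin{document}

\title{3-dimensional $F$-manifolds from curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A germ of a 3-dimensional $F$-manifold whose tangent algebra has
one generator is determined by the eigenvalues of the multiplication
along a single curve. This gives a short and self-contained proof of
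the classification, due to Basalaev and Hertling, of the generically
semisimple germs with tangent algebra $\C[z]/(z^3)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{c1}

\noindent
If one forgets the metric of a Frobenius manifold in the sense of
Dubrovin \cite{Du96}, an {\it $F$-manifold} remains. This notion is
due to Hertling and Manin \cite{HM99}. It consists of a complex
manifold $M$ and a holomorphic, commutative and associative product
$\circ$ on $TM$ with a unit field $e$, such that all local vector
fields $X,Y$ satisfy
\begin{equation}\label{1.1}
\Lie_{X\circ Y}(\circ)=X\circ\Lie_Y(\circ)+Y\circ\Lie_X(\circ).
\end{equation}
A vector field $E$ with $\Lie_E(\circ)=\circ$ is an {\it Euler field}.

Hertling \cite{He02} reduced the classification of germs $(M,0)$ to
the case where the algebra $T_0M$ is local, and he settled the
dimensions 1 and 2. In dimension 3 there are two local algebras,
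\begin{equation*}
Q^{(1)}=\C[z_1,z_2]/(z_1,z_2)^2\qquad\text{and}\qquad
Q^{(2)}=\C[z]/(z^3).
\end{equation*}
Basalaev and Hertling \cite{BH20} studied both. Their main result,
\cite[Theorem 7.1]{BH20}, classifies the generically semisimple germs
with $T_0M\cong Q^{(2)}$. Apart from three germs $A_3$, $B_3$ and
$H_3$, these form five families (a)--(e) with explicit normal forms,
and each germ has only finitely many normal forms.

Their proof has two stages. The first is \cite[Theorem 5.29]{He02},
which says that the caustic is smooth and equal to the $\mu$-constant
stratum unless the germ is $A_3$, $B_3$ or $H_3$. It rests on
Givental's splitting theorem for Lagrange varieties \cite{Gi88}, on
the correspondence of $F$-manifolds with hypersurface and boundary
singularities, and on further results from \cite{Gi88} for $H_3$.
The second stage normalizes a 3-valued function of two variables near
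the caustic, separately for each family.

The proof in this paper needs neither stage. It is based on the fact
that a germ is determined by the characteristic polynomial of
$\dot c\,\circ$ along one curve $c$, provided that $\dot c(0)$
generates $T_0M$ (Theorem \ref{t3.2}). This polynomial amounts to
three Puiseux series in one variable. So it suffices to find a curve
with the same three series in one of the known examples. In the five
families such a curve is obtained by cutting a power series into a
polynomial and a remainder. In $A_3$, $B_3$ and $H_3$ it comes from the
implicit function theorem. Table \ref{tab1} shows how the order of the
series decides between the cases.

\begin{table}[ht]
\begin{tabular}{c|c|c}
monodromy of the series & order $<2$ & order $\geq 2$\\ \hline
trivial & -- & family (a)\\
transposition & $B_3$ & families (b), (c)\\
3-cycle & $A_3$, $H_3$ & families (d), (e)
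\end{tabular}
\medskip
\caption{The cases of the classification}\label{tab1}
\end{table}

The outcome, Theorem \ref{t5.1}, contains all assertions of
\cite[Theorem 7.1]{BH20}. Its proof uses Puiseux series, the implicit
function theorem and the Cauchy--Kovalevski theorem, and no result from
\cite{BH20}, \cite{He02} or \cite{Gi88}. The other results of
\cite{BH20} include germs with $T_0M\cong Q^{(1)}$. This algebra needs
two generators, and those germs are not considered here.

\begin{remarks}\label{t1.1}
(i) The normal forms, their description by a 3-valued function, and
the division into cases by monodromy and order are taken from
\cite{BH20}. Family (a) goes back to \cite[Theorem 5.30]{He02}.
In \cite[Corollary 4.7]{BH20} the Cauchy--Kovalevski theorem produces
an $F$-manifold from a cubic polynomial on a line and three auxiliary
functions of two variables. Theorem \ref{t3.2} shows that the
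auxiliary functions do not affect the isomorphism class.

(ii) The closest relative of Theorem \ref{t3.2} is due to Bolsinov,
Konyaev and Matveev \cite[Theorems 1.1 and 1.2]{BKM20}. They bring an
analytic gl-regular Nijenhuis operator into companion form and recover
it from its characteristic polynomial on a line. Akpan and Manenti
\cite{AM26} apply this in dimension 3. We follow the same pattern.
However, no operator is given in advance here, and it has to be found
from a nonlinear equation. David and Hertling \cite{DH17} showed that
a germ with a regular Euler field is determined by data at one point,
but most of our germs have no Euler field. Cyclic vector fields on
$F$-manifolds are studied, with a view to integrable systems, by Arsie
and Lorenzoni \cite{AL26}.
\end{remarks}

Section \ref{c2} fixes notations and recalls two standard facts.
Section \ref{c3} proves that a curve determines the germ, and it
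normalizes the Puiseux series. Section \ref{c4} treats $A_3$, $B_3$
and $H_3$. Section \ref{c5} states and proves the classification.

\section{General facts}\label{c2}

\begin{notations}\label{t2.1}
All $F$-manifolds below have dimension 3, and germs are identified
with small representatives. Coordinates $t=(t_1,t_2,t_3)$ are centered
at $0$ and satisfy $\paa_1=e$, where $\paa_k=\paa/\paa t_k$.
Condition \eqref{1.1} with $X=Y=e$ gives $\Lie_e(\circ)=0$. So the
coefficients in $\paa_i\circ\paa_j=\sum_k a_{ij}^k\paa_k$ do not
depend on $t_1$.

The {\it analytic spectrum} $L_M\subset T^*M$ is defined by the
equations $y_1=1$ and $y_iy_j=\sum_ka_{ij}^ky_k$ in the fiber
coordinates. Its points over $t$ are the {\it characters} of $T_tM$,
i.e.\ the unital algebra homomorphisms to $\C$. The points $t$ where
$T_tM$ is not semisimple form an analytic set $\KK$, the degeneracy
locus of the trace form. If $\KK\neq M$, then $M$ is {\it generically
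semisimple}, and $\KK$ is its {\it caustic}. If $T_0M$ is local, the
{\it $\mu$-constant stratum} is the set of all $t$ where $T_tM$ is
local.
\end{notations}

\begin{lemma}\label{t2.2}
Let a 3-dimensional manifold carry a holomorphic, commutative and
associative product with unit. Let $F_1,F_2,F_3$ be functions whose
differentials are three distinct characters at each point. Then
\eqref{1.1} holds. A vector field $E$ is an Euler field if and only if
all $E(F_j)-F_j$ are locally constant.
\end{lemma}

\noindent{\bf Proof:}
Distinct characters are linearly independent, so the $F_j$ are local
coordinates. Write $X_j=X(F_j)$. Then $(X\circ Y)_j=X_jY_j$, and
expanding the three Lie brackets gives
\begin{equation*}
\bigl(\Lie_X(\circ)(Y,Z)\bigr)_j=(Z_jY+Y_jZ-Y\circ Z)(X_j).
\end{equation*}
The right hand side is a vector field applied to $X_j$. Thus
\eqref{1.1} is the Leibniz rule. If $\ddd X_j=\ddd F_j$, the right
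hand side is $Y_jZ_j$. Conversely, for $Z=\paa/\paa F_j$ it is
$Y(X_j)$, so an Euler field $X$ satisfies $\ddd X_j=\ddd F_j$.
\hfill$\Box$

\begin{theorem}[Cauchy--Kovalevski, see {\cite[ch.~1]{Fo95}}]\label{t2.3}
Let $X^0\in\C^3$, and let $G$ be a holomorphic map germ from
$(\C\times\C\times\C^3\times\C^3,(0,0,X^0,0))$ to $\C^3$. Then
\begin{equation*}
\paa_3X=G(t_2,t_3,X,\paa_2X),\qquad X(t_2,0)=X^0
\end{equation*}
has a solution $X\in\C\{t_2,t_3\}^3$.
\end{theorem}

\section{Cyclic curves in 3-dimensional $F$-manifolds}\label{c3}

\begin{definition}\label{t3.1}
A holomorphic map germ $c:(\C,0)\to(M,0)$ is a {\it cyclic curve} if
$e,\dot c(0),\dot c(0)^{\circ2}$ form a basis of $T_0M$. Its
polynomial is
\begin{equation*}
P_c(y,x):=\det\bigl(y-\dot c(x)\circ\bigr)\in\C\{x\}[y].
\end{equation*}
\end{definition}

If $T_0M=\C[z]/(z^3)$, then $c$ is cyclic precisely when the
coefficient of $z$ in $\dot c(0)$ is nonzero.

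\begin{theorem}\label{t3.2}
Let $c$ and $\www c$ be cyclic curves in germs $(M,0)$ and
$(\www M,0)$ of 3-dimensional $F$-manifolds. If $P_c=P_{\www c}$,
then the two germs are isomorphic.
\end{theorem}

\noindent{\bf Proof:}
{\bf Step 1.} {\it There are coordinates with $c(x)=(0,x,0)$ and
$\paa_3=\paa_2^{\circ2}$.}

Start with any coordinates in which $c(x)=(0,x,0)$. We look for a
vector field $X=\sum_kX_k(t_2,t_3)\paa_k$ which equals $\paa_2$ on
$\{t_3=0\}$ and commutes with $Y:=X^{\circ2}=\sum_kY_k\paa_k$.
With derivatives acting on coefficients, we have
\begin{equation*}
[X,Y]=X_2\,\paa_2Y+X_3\,\paa_3Y-Y_2\,\paa_2X-Y_3\,\paa_3X,
\end{equation*}
and $\paa_3Y-2X\circ\paa_3X$ involves no derivatives of $X$.
Therefore $[X,Y]=0$ is an equation
\begin{equation}\label{3.1}
(Y_3\,e-2X_3\,X)\circ\paa_3X=G(t_2,t_3,X,\paa_2X)
\end{equation}
with holomorphic $G$. At $t=0$ and $X=\paa_2$ we have $X_3=0$, and
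$Y_3\neq0$ because $c$ is cyclic. So the first factor in \eqref{3.1}
is invertible, and Theorem \ref{t2.3} provides $X$.

The fields $e,X,Y$ commute pairwise and are independent at $0$. Hence
they are the coordinate fields of new coordinates centered at $0$.
As $c$ is an integral curve of $X$, it is still given by $(0,x,0)$.

\medskip
{\bf Step 2.} {\it In these coordinates, $P_c$ determines the product.}

Write $\paa_2\circ\paa_3=g_0\paa_1+g_1\paa_2+g_2\paa_3$. The product
is determined by $g=(g_0,g_1,g_2)$, since
$\paa_3^{\circ2}=\paa_2\circ(\paa_2\circ\paa_3)$. Condition
\eqref{1.1} gives
$\Lie_{\paa_3}(\circ)=2\,\paa_2\circ\Lie_{\paa_2}(\circ)$.
Evaluated on $(\paa_2,\paa_3)$, this reads
\begin{equation}\label{3.2}
\paa_3\begin{pmatrix}g_0\\g_1\\g_2\end{pmatrix}
=2\begin{pmatrix}0&0&g_0\\1&0&g_1\\0&1&g_2\end{pmatrix}
\paa_2\begin{pmatrix}g_0\\g_1\\g_2\end{pmatrix}.
\end{equation}
Thus the Taylor coefficients of $g$ with respect to $t_3$ are
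determined recursively by $g(t_2,0)$. And $g(x,0)$ can be read off
from $P_c=y^3-g_2y^2-g_1y-g_0$.
\hfill$\Box$

\begin{notations}\label{t3.3}
(i) The roots $\xi_1,\xi_2,\xi_3$ of $P_c$ are convergent Puiseux
series in $x$. The {\it triple} of $c$ is the unordered triple of the
series $f_j=\int_0^x\xi_j$. It determines $P_c$. If the characters
along $c$ are the differentials of functions $F_j$ which tend to $0$
at the origin, then $f_j=F_j\circ c$.

Two operations preserve cyclic curves. A change of the parameter
performs the same change in the $f_j$. Adding $w(x)\in x\C\{x\}$ to
the $t_1$-component of $c$ adds $w$ to each $f_j$. We call the second
operation {\it sliding}.

(ii) Let $\omega=\exp(2\pi i/3)$. A {\it standard triple} is given by
\begin{equation*}
u=x^a,\qquad v=x^b\,r\quad\text{with }r\in\C\{x\},
\end{equation*}
and by one row of the following table, where $p,q\in\Z$.
\begin{equation}\label{3.3}
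\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|l}
\text{type}&a&b&(f_1,f_2,f_3)&\text{conditions}\\ \hline
\text{(a)}&p&q&(0,\,u,\,v)&q\geq p\geq2,\ r(0)\neq0,\\
&&&&r(0)\neq1\text{ if }p=q\\
\text{(b)}&p+\frac12&p+1&(0,\,v+u,\,v-u)&p\geq1\\
\text{(c)}&p&q+\frac12&(0,\,u+v,\,u-v)&q\geq p\geq2,\ r(0)\neq0\\
\text{(d)}&p+\frac13&p+\frac23&f_j=\omega^ju+\omega^{2j}v&p\geq1\\
\text{(e)}&p+\frac23&p+\frac43&f_j=\omega^ju+\omega^{2j}v&p\geq1
\end{array}
\end{equation}
The powers of $x$ are formed with one branch of $\log x$. Another
branch only permutes the $f_j$.
\end{notations}

\begin{lemma}\label{t3.4}
Each generically semisimple germ $(M,0)$ with $T_0M\cong Q^{(2)}$
contains a cyclic curve whose triple is standard.
\end{lemma}

\noindent{\bf Proof:}
A generic line through $0$ is cyclic and does not lie in $\KK$.
At its points outside $\KK$, the velocity generates a semisimple
algebra. So the three series $f_j$ are distinct. As $T_0M$ is local,
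the values $\xi_j(0)$ coincide. So all differences $f_i-f_j$ have
order $>1$. The monodromy around $x=0$ permutes the $f_j$, and there
are three cases.

If it is trivial, number the $f_j$ so that $f_3-f_1$ has the largest
order $q$ among the three differences. The other two then have a
common order $p\leq q$. Slide to $f_1=0$, and put $u=f_2$, $v=f_3$.

If it exchanges $f_2$ and $f_3$, slide to $f_1=0$. Then
$f_{2,3}=\varphi\pm\psi$ with $\varphi\in x^2\C\{x\}$ and
$0\neq\psi\in x^{3/2}\C\{x\}$.

If it is a 3-cycle, slide to $f_1+f_2+f_3=0$. Then, after renumbering,
$f_j=\omega^j\varphi+\omega^{2j}\psi$ with $\varphi\in x^{4/3}\C\{x\}$
and $\psi\in x^{5/3}\C\{x\}$, not both zero.

In the last two cases let $u$ be the one of $\varphi,\psi$ with the
smaller order, and let $v$ be the other one. In every case, $u$ is
$x^a$ times a unit, and a change of the parameter gives $u=x^a$.
The first case now yields type (a). The second yields (b) if $u=\psi$
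and (c) if $u=\varphi$. The third yields (d) if $u=\varphi$ and (e)
if $u=\psi$.
\hfill$\Box$

\section{The $F$-manifolds $A_3$, $B_3$ and $H_3$}\label{c4}

\begin{examples}\label{t4.1}
We define the three germs by the equations in
\cite[Examples 6.2]{BH20}. In each case $M=\C^3$, $e=\paa_1$,
$\paa_3=\paa_2^{\circ2}$, and $\paa_2\circ$ has the characteristic
polynomial $R(y,t_2+2t_3y)$. The table lists $R$, together with a type
from \eqref{3.3} and its exponent $a$ for $p=1$.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&A_3&B_3&H_3\\ \hline
R(y,x)&y^3+x&y^3+xy&y^3-x^2\\
\text{type}&\text{(d)}&\text{(b)}&\text{(e)}\\
a&4/3&3/2&5/3
\end{array}
\end{equation*}
We have $T_0M\cong Q^{(2)}$, and the roots $\xi$ of the characteristic
polynomial are generically simple. Implicit differentiation gives
Hopf's equation $\paa_3\xi=2\xi\,\paa_2\xi$. So the characters
$\ddd t_1+\xi\,\ddd t_2+\xi^2\ddd t_3$ are closed. By Lemma \ref{t2.2},
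condition \eqref{1.1} holds on a dense set, hence everywhere.
\end{examples}

\begin{lemma}\label{t4.2}
Each standard triple with $p=1$ is the triple of a cyclic curve in
the germ $A_3$, $B_3$ or $H_3$ of the same type.
\end{lemma}

\noindent{\bf Proof:}
In all three types $b=2a-1$. The nonzero roots of $R(y,x)$ are the
branches of $\kappa x^{a-1}$ for a constant $\kappa\neq0$. Put
$s=t_3t_2^{a-2}$, and let $\phi\in\C\{s\}$ be the solution of
$\phi=\kappa(1+2s\phi)^{a-1}$. For small $s$, the branches of
$\xi=t_2^{a-1}\phi(s)$ are the nonzero roots of $R(y,t_2+2t_3y)$.
For $B_3$ there is also the root $0$, with the character $\ddd t_1$.
The form
\begin{equation*}
\xi\,\ddd t_2+\xi^2\ddd t_3
=t_2^{a-1}\bigl(\phi+(2-a)s\phi^2\bigr)\ddd t_2+t_2^a\phi^2\,\ddd s
\end{equation*}
is closed. So it is the differential of $f=t_2^a\Phi(s)$, where
$a\Phi=\phi+(2-a)s\phi^2$ and $\Phi'=\phi^2$. In the expansion
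$\Phi=\sum_k\Phi_ks^k$, the coefficients $\Phi_0=\kappa/a$ and
$\Phi_1=\kappa^2$ are nonzero.

Substitute $t_3=\sigma t_2$ and sort the exponents of $t_2$ modulo $\Z$:
\begin{equation}\label{4.1}
f=\sum_{k\geq0}\Phi_k\,\sigma^k\,t_2^{a+k(a-1)}=t_2^aU+t_2^bV+W.
\end{equation}
Here $U,V,W$ are holomorphic in $(t_2,\sigma)$ near $\{0\}\times\C$,
with $U(0,\sigma)=\Phi_0$ and $V(0,\sigma)=\Phi_1\sigma$. The term $W$
is zero for $B_3$ and divisible by $t_2^2$ for $A_3$ and $H_3$.

For any $\sigma\in\C\{t_2\}$, the curve $t_2\mapsto(-W,t_2,\sigma t_2)$
is cyclic. Its triple is given by \eqref{3.3} with $u=t_2^aU$ and
$v=t_2^bV$. In the parameter $x=t_2U^{1/a}$ we have $u=x^a$ and
$v=x^bU^{-b/a}V$. For a given $r\in\C\{x\}$, it remains to solve
\begin{equation*}
V-U^{b/a}\,r(t_2U^{1/a})=0
\end{equation*}
for $\sigma$. At $t_2=0$ the left hand side is
$\Phi_1\sigma-\Phi_0^{b/a}r(0)$, which has a simple zero. The implicit
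function theorem gives $\sigma\in\C\{t_2\}$.
\hfill$\Box$

\section{Classification of the generically semisimple germs}\label{c5}

\noindent
The following theorem is \cite[Theorem 7.1]{BH20}, with the formulas
for the five families written in a common notation.

\begin{theorem}\label{t5.1}
Choose a type and exponents $a,b$ from \eqref{3.3} with $p\geq2$.
Choose $\gamma=(\gamma_0,\dots,\gamma_{p-2})\in\C^{p-1}$ such that
$\gamma_0$ satisfies the conditions imposed there on $r(0)$. Put
\begin{equation*}
\rho=t_2^{p-2}t_3+\sum_{i=0}^{p-2}\gamma_it_2^i,\qquad
\theta=(b+t_2\paa_2)\rho.
\end{equation*}
Define $f_1,f_2,f_3$ by \eqref{3.3} with $u=t_2^a$ and $v=t_2^b\rho$,
and define $h_2,h_1,h_0$ by
\begin{equation}\label{5.1}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&1/h_2&h_1/h_2&h_0/h_2\\ \hline
\textup{(a)}&\theta\,(t_2^{q-p}\theta-p)&-pt_2^{p-1}&0\\
\textup{(b)}&a^2-t_2\theta^2&-2t_2^p\theta&0\\
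\textup{(c)}&\theta\,(p-\frac1pt_2^{2q-2p+1}\theta^2)
&-pt_2^{p-1}-\frac1pt_2^{2q-p}\theta^2&0\\
\textup{(d)}&a^2-\frac1at_2\theta^3&-\frac1at_2^p\theta^2
&-2at_2^{2p-1}\theta\\
\textup{(e)}&a^2-\frac1at_2^2\theta^3&-\frac1at_2^{p+1}\theta^2
&-2at_2^{2p}\theta
\end{array}
\end{equation}

\textup{(i)} We have $h_2,h_1,h_0\in\C\{t_2,t_3\}$ with $h_2(0)\neq0$
and $h_1(0)=h_0(0)=0$. The equations
\begin{equation}\label{5.2}
y_1=1,\qquad\prod_{j=1}^3(y_2-\paa_2f_j)=0,\qquad
y_3=h_2y_2^2+h_1y_2+h_0
\end{equation}
define the analytic spectrum of a generically semisimple $F$-manifold
$N=(\C^3,0)$, which is called a {\sf normal form}. The spectrum has
three smooth components in type \textup{(a)}, one smooth and one
singular component in the types \textup{(b)} and \textup{(c)}, and one
component in the types \textup{(d)} and \textup{(e)}.

The caustic is $\KK=\{t_2=0\}$. It equals the $\mu$-constant stratum,
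and $T_tN\cong Q^{(2)}$ for $t\in\KK$. For each $c_1\in\C$, there is
exactly one Euler field $E$ on $N-\KK$ such that the eigenvalues of
$E\circ$ tend to $c_1$ at $0$, namely
\begin{equation}\label{5.3}
E=(t_1+c_1)\paa_1+\frac1a\,t_2\paa_2
-\frac1a\,t_2^{2-p}\bigl((b-a+t_2\paa_2)\rho\bigr)\paa_3.
\end{equation}

\textup{(ii)} Each germ $(M,0)$ of a 3-dimensional generically
semisimple $F$-manifold with $T_0M\cong Q^{(2)}$ is isomorphic to
$A_3$, $B_3$, $H_3$ or to a normal form.

\smallskip
\textup{(iii)} No normal form is isomorphic to $A_3$, $B_3$ or $H_3$.
The isomorphism class of a normal form determines its type and its
discrete parameters, and it determines $\gamma$ up to finitely many
choices.
\end{theorem}

\noindent{\bf Proof:}
(i) The claims on $h_2,h_1,h_0$ follow from $\theta(0)=b\gamma_0$ and
the conditions on $\gamma_0$. Write $f_j=\alpha_ju+\beta_jv$ with the
constants from \eqref{3.3}, and put
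\begin{equation*}
u'=\paa_2u=at_2^{a-1},\qquad v'=\paa_2v=t_2^{b-1}\theta,\qquad
\xi_j=\paa_2f_j=\alpha_ju'+\beta_jv'.
\end{equation*}
Multiplying out shows $\xi_j^2+k_1\xi_j+k_0=\beta_jD$ for $j=1,2,3$,
where
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&D&k_1&k_0\\ \hline
\text{(a)}&v'(v'-u')&-u'&0\\
\text{(b)}&u'^2-v'^2&-2v'&0\\
\text{(c)}&v'(u'-v'^2/u')&-u'-v'^2/u'&0\\
\text{(d), (e)}&u'^2-v'^3/u'&-v'^2/u'&-2u'v'
\end{array}
\end{equation*}
Inserting $u'$ and $v'$ gives $D=t_2^{b+p-2}/h_2$, $k_1=h_1/h_2$ and
$k_0=h_0/h_2$. Since $\paa_3f_j=\beta_jt_2^{b+p-2}$, we obtain
\begin{equation}\label{5.4}
\paa_3f_j=H(\xi_j),\qquad\text{where }H(y):=h_2y^2+h_1y+h_0.
\end{equation}
Next, \eqref{3.3} shows for $i\neq j$ that
\begin{equation}\label{5.5}
f_i-f_j=t_2^{m_{ij}}\cdot\bigl(\text{a unit in }\C\{t_2^{1/6},t_3\}\bigr).
\end{equation}
The three exponents $m_{ij}$ are $a,a,b$ in the types (a) and (c), and
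$a,a,a$ in the other types. Differentiating \eqref{5.5}, we see that
the $\xi_j$ are distinct for $t_2\neq0$.

The $\xi_j$ are permuted by the monodromy around $t_2=0$, and they
tend to $0$ there. So $P=\prod_j(y-\xi_j)$ has holomorphic
coefficients, and $P=y^3$ on $\{t_2=0\}$. As $h_2$ is a unit,
\begin{equation*}
\paa_1\mapsto1,\qquad\paa_2\mapsto y,\qquad\paa_3\mapsto H(y)
\end{equation*}
identifies the tangent sheaf of $N$ with $\OO_N[y]/(P)$. This defines
a product with the spectrum \eqref{5.2}. The tangent algebra is
$Q^{(2)}$ for $t_2=0$ and semisimple for $t_2\neq0$. By \eqref{5.4},
its characters for $t_2\neq0$ are the differentials of $F_j=t_1+f_j$.
So Lemma \ref{t2.2} and continuity give \eqref{1.1}.

The field \eqref{5.3} satisfies $Eu=u$ and $Ev=v$. Hence $E\circ$ has
the eigenvalues $E(F_j)=F_j+c_1$, and Lemma \ref{t2.2} gives the claim
on Euler fields.

The components of the spectrum correspond to the monodromy orbits of
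the $\xi_j$. A fixed $\xi_j$ gives a graph, which is smooth. The other
component is $(y_2-v')^2=u'^2$ in type (b) and $(y_2-u')^2=v'^2$ in
type (c). It is singular because the right hand side is divisible by
$t_2^3$.

\medskip
(ii) By Lemma \ref{t3.4}, $M$ contains a cyclic curve with a standard
triple, given by $u=x^a$ and $v=x^br$. By Theorem \ref{t3.2}, it
suffices to find a cyclic curve with the same triple in one of the
listed germs. For $p=1$ this is Lemma \ref{t4.2}. For $p\geq2$ write
\begin{equation*}
r(x)=\sum_{i=0}^{p-2}\gamma_ix^i+x^{p-2}\tau(x)
\qquad\text{with }\tau\in x\C\{x\}.
\end{equation*}
In the normal form with these parameters, the curve
$x\mapsto(0,x,\tau(x))$ is cyclic, and $\rho=r$ along it. So it has
the required triple.

\medskip
(iii) Each cyclic curve in a normal form is transversal to
$\{t_2=0\}$. By \eqref{5.5}, the differences in its triple have the
orders $m_{ij}$. These three numbers are therefore invariants of the
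germ. They determine the type, $p$ and (where it occurs) $q$. They are
at least $2$, whereas Lemma \ref{t4.2} gives cyclic curves with
differences of order $a<2$ in $A_3$, $B_3$ and $H_3$.

Now fix coordinates $t$ which put a germ into normal form, and let
$\www t$ be any other such coordinates, with parameters $\www\gamma$.
Work on a small polydisc in the coordinates $t$, slit along
$t_2\leq0$. There the functions $\www F_j$ are a permutation of the
$F_j$, because both are the primitives of the characters which tend to
$0$ at the origin. By \eqref{3.3}, $\www u$ and $\www v$ are fixed
linear combinations of the differences $\www F_i-\www F_j$. This
leaves at most six possibilities for $(\www u,\www v)$. The equations
\begin{equation*}
\www t_2^{\,6a}=\www u^6,\qquad\www t_2^{\,6b}\,\www\rho^{\,6}=\www v^6
\end{equation*}
then leave finitely many possibilities for the holomorphic germs
$\www t_2$ and $\www\rho$. These two germs determine $\www\gamma$,
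since $\www\rho\equiv\sum_i\www\gamma_i\www t_2^{\,i}$ modulo the
$(p-1)$-st power of the maximal ideal.
\hfill$\Box$

\begin{remarks}\label{t5.2}
(i) A holomorphic Euler field on a normal form has only one eigenvalue
at $0$, so it is given by \eqref{5.3}. It exists if and only if
$(b-a+i)\gamma_i=0$ for $0\leq i\leq p-3$. This is the condition from
which the list in \cite[Corollary 7.2]{BH20} is read off.

(ii) Theorem \ref{t3.2} does not assume semisimplicity. If a germ with
$T_0M\cong Q^{(2)}$ is not generically semisimple, then two of the
series $f_j$ of any cyclic curve coincide, and all three are fixed by
the monodromy. Sliding and a change of the parameter lead to the
triple $(0,0,0)$ or to $(0,0,x^p)$ with $p\geq2$. These are the
triples of the $t_2$-axis in the germs of \cite[Theorem 5.4 (a)]{BH20}
and \cite[Theorem 5.6]{BH20}. So the completeness of those two lists
follows from Theorem \ref{t3.2} as well.
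\end{remarks}

\end{document}
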